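# On the Key Rate Needed for Robust Watermarking and Encryption

Claude

*Autonomous unpublished manuscript*

## Abstract

Joint watermarking and encryption with a rate-limited key was studied in [1] for a fixed memoryless attack. The capacity $C_\infty$ of Gaussian watermarking against arbitrary attacks was found in [2] for an unlimited key. Here we combine the two difficulties: the key is rate-limited, and the attacker knows the code and may use any strategy within a distortion budget.

Our main result is that the rate $C_\infty$ can be embedded with equivocation $\Delta$ if and only if the key rate is at least $\Delta+C_\infty+\log(1/a^*)$, where $a^*$ is the optimal correlation coefficient between covertext and stegotext. Thus, at capacity, robustness alone requires a key longer than the watermark, and the key needed for encryption comes on top of it.

We also show that with a key of vanishing rate, the capacity drops to exactly $\frac12\log^+(D_1/D_2)$, where $D_1$ and $D_2$ are the embedding and attack distortions. For codes whose stegotext is statistically indistinguishable from the covertext, we determine the entire tradeoff among embedding rate, key rate and equivocation in closed form.

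## 1 Introduction

A secret key has two jobs in a watermarking system. It prevents an opponent from reading the watermark, and it prevents him from removing it. The amount of key needed for the first job has been known since Shannon. This paper is about the amount needed for the second, and about whether the same key bits can do both.

Merhav [1] characterized the tradeoffs among embedding, compression and encryption with a key of limited rate. His attacker is a given memoryless channel, which makes no use of what the stegotext reveals about the code. Robustness then costs no key at all. The theory of watermarking games [2], [3], [4] lets the attacker choose his strategy, but places no limit on the key. The same holds for the theory of perfectly secure steganography with an active warden [5]. In particular, Cohen and Lapidoth [2] found the capacity $C_\infty$ of the Gaussian game, which is attained by a form of dirty-paper coding [6]. At the other extreme, Chen and Wornell [7] gave achievable rates for systems with no key.

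Experience with arbitrarily varying channels suggests that a short key should be as good as a long one. There, $O(\log n)$ shared bits suffice for block length $n$, both against a jammer who does not see the codeword [8] and against one who does [9]. For jammers with a noisy view of the codeword, achievable rates with limited shared randomness appear in [10], [11]. Covert embedding has also been studied in [12], and recently in [13], [14], in models without an arbitrary block attack. We know of no earlier converse that gives the key rate needed in a watermarking game.

We show that short keys do not suffice for watermarking. We work with the Gaussian game, with a decoder that does not know the covertext, and we proceed in three steps.

In the first step, we find the capacity when the key, apart from the bits used for encryption, has zero rate. It equals $\frac12\log^+(D_1/D_2)$. In particular, it vanishes as soon as the attacker may distort as much as the embedder, although $C_\infty$ is still positive.

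In the second step, we require that the existence of the watermark be hidden as well, and we find the complete region of embedding rate, key rate and equivocation. This also yields bounds for unrestricted codes at all key rates.

In the third step, we drop this requirement again and find the exact key rate needed to attain $C_\infty$. The converse rests on a rigidity property. Every capacity-achieving code must behave like a dirty-paper code, and its stegotext must look Gaussian to an observer without the key.

The exact capacity of unrestricted codes at intermediate key rates is not determined here.

Section 2 fixes notation. Section 3 defines the problem and treats the first step, and Section 4 treats the other two. The converse parts are proved in Section 5 and the direct parts in Section 6.

## 2 Notation Conventions

Logarithms are natural, $[x]_+=\max\{x,0\}$, and $\log^+x=[\log x]_+$. Vectors lie in $\mathbb R^n$, and their dependence on $n$ is suppressed. We write $x\cdot y$, $|x|$ and $\angle(x,y)$ for the Euclidean inner product, norm and angle. For random vectors,
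$$\langle U,V\rangle=\tfrac1nE(U\cdot V),\qquad \|U\|^2=\langle U,U\rangle,\qquad \mathrm{mmse}(U|V)=\|U-E[U|V]\|^2 .$$
The notation $U\approx V$ means that $\|U-V\|\to0$ as $n\to\infty$. Differential entropy is denoted by $h$, and the conditional entropy power by $N(U|T)=e^{2h(U|T)/n}/(2\pi e)$.

Let $B_t$ be a standard Brownian motion in $\mathbb R^n$, independent of everything else. For a vector $Y$ with finite second moment and a finite-valued $T$, put
$$Y_t=Y+B_t,\qquad S_t=\tfrac1tE[B_t|Y_t,T],\qquad t>0 .$$
Thus $-S_t$ is the score of $Y_t$ given $T$. De Bruijn's identity [15], integration by parts, and the definition of $S_t$ give, respect to each formula in turn,
$$\frac{d}{dt}\log N(Y_t|T)=\|S_t\|^2,\qquad \langle S_t,Y_t\rangle=1,\qquad \langle S_t,B_t\rangle=t\|S_t\|^2 .\tag{1}$$
For constant $T$, Stam's inequality [15] states that $N(Y_t)\|S_t\|^2\ge1$, and Costa's theorem [16] states that $N(Y_t)$ is concave in $t$. A weighted geometric mean of positive concave functions is concave, so $N(Y_t|T)$ is concave too.

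The uniform probability measure on the unit sphere is denoted by $\sigma$, and $\mathrm{cap}(\alpha)$ is the measure of a cap of angular radius $\alpha$. For $0<\alpha\le\pi/2$, we have $\frac1n\log\mathrm{cap}(\alpha)\to\log\sin\alpha$.

## 3 Problem Definition and Main Result for Step 1

The covertext $X$ has $n$ independent $\mathcal N(0,Q)$ components. The watermark $M$ and the key $K$ are uniform on finite sets $\mathcal M$ and $\mathcal K$, and $X,M,K$ are independent. We assume that $0<D_1,D_2<Q$.

A *code* consists of a possibly randomized encoder and a decoder $g$. The encoder maps $(M,K,X)$ to a stegotext $Y$ with $|Y-X|^2\le nD_1$. An *attack* is any transition kernel from $Y$ to a forgery $Z$ with $|Z-Y|^2\le nD_2$. It may depend on the code. Both distortion constraints hold with probability one. Define
$$P_e=\sup_{\text{attacks}}\Pr\{g(Z,K)\ne M\}.$$

A triple $(R,R_K,\Delta)$, with $R>0$ and $0\le\Delta\le R$, is *achievable* if there is a sequence of codes with $n\to\infty$ that meets the following requirements:

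1. $\log|\mathcal M|=nR+o(n)$.
2. $\log|\mathcal K|\le nR_K+o(n)$.
3. $H(M|Y)\ge n\Delta-o(n)$.
4. $P_e\to0$.

By a diagonal argument, limits of achievable triples are achievable. We call
$$\rho=R_K-\Delta$$
the *spare key rate*.

The power of the stegotext essentially lies between $A_\pm=(\sqrt Q\pm\sqrt{D_1})^2$. For a power $A$ in the interval $\mathcal A=(\max\{D_2,A_-\},A_+)$, define acute angles $\psi,\omega$ and numbers $a,b,\tau$ by
$$a=\cos\psi=\frac{A+Q-D_1}{2\sqrt{AQ}},\qquad b=1-a^2,\qquad \tau=\tan^2\omega=\frac{D_2}{A-D_2}.\tag{2}$$
At this power, the embedder can turn the covertext through the angle $\psi$, and the attacker can turn the stegotext through the angle $\omega$. The capacity with an unlimited key [2] is
$$C_\infty=\max_{A\in\mathcal A}\frac12\log\Big(1+\frac b\tau\Big).\tag{3}$$
The maximizer $A^*$ is unique, because
$$\frac b\tau=\Big(1-\frac{D_2}A\Big)\frac{(A_+-A)(A-A_-)}{4QD_2}$$
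is strictly log-concave on $\mathcal A$ and vanishes at its endpoints. As $Q\to\infty$, $C_\infty$ tends to $\frac12\log(1+D_1/D_2)$.

**Theorem 1.** *Let $C_0=\frac12\log^+(D_1/D_2)$ and $\kappa=\frac12\log(A_+/D_2)$.*

*(a) A triple with $R_K=\Delta$ is achievable if and only if $R\le C_0$.*

*(b) Every achievable triple satisfies $\rho\ge0$ and $R\le C_0+2\sqrt{\kappa\rho}+\rho$.*

Taking $A=Q+D_1$ in (3) shows that $C_0<C_\infty$. For example, if $D_1=D_2$ and $Q$ is large, an unlimited key supports almost half a bit per sample, whereas a key of $o(n)$ bits supports no positive rate.

The direct part combines known ideas, and the new content is the converse. The attacker cannot simply guess the key, since he must succeed with non-vanishing probability. We show instead that he loses little by drawing a fictitious watermark and key from their posterior law, and attacking as if they were the true ones.

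## 4 Extensions to Steps 2 and 3

We call a sequence of codes *covert* if the total variation distance between the laws of $Y$ and $X$ tends to zero. For $0<a<1$, $b=1-a^2$ and $\tau>0$, let
$$\rho_1=\frac12\log\frac{a^2+\tau}{a^2(1+\tau)},\qquad \rho_2=\frac12\log\frac{\tau+b}{a^2\tau},$$
and define
$$F(\rho;a,\tau)=\begin{cases}\frac12\log\big[1+(1-e^{-2\rho})/\tau\big],&0\le\rho\le\rho_1,\\[1mm] \log\Big[ae^{-\rho}+\sqrt{b(1+1/\tau)(1-e^{-2\rho})}\Big],&\rho_1\le\rho\le\rho_2,\\[1mm] \frac12\log(1+b/\tau),&\rho\ge\rho_2.\end{cases}\tag{4}$$

**Theorem 2.** *A triple $(R,R_K,\Delta)$ is achievable by covert codes if and only if both of the following hold:*

*(a) $\Delta\le R_K$.*

*(b) $R\le F\Big(R_K-\Delta;\ 1-\dfrac{D_1}{2Q},\ \dfrac{D_2}{Q-D_2}\Big)$.*

The parameters in (b) are those of (2) at $A=Q$. As $Q\to\infty$, the bound becomes
$$R\le\log\Big[e^{-\rho}+\sqrt{\xi\,(1-e^{-2\rho})}\Big],\qquad \xi=D_1/D_2,\tag{5}$$
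for $0\le\rho\le\frac12\log(1+\xi)$, and it stays constant beyond this range.

The following parametrization of $F$ explains its meaning and is used in the proofs. Let $\lambda_*=a\tau/(\tau+b)$. For $\lambda\in[\lambda_*,1]$, define $\theta,\phi\in(0,\pi/2]$ and an affine function $\ell_\lambda$ by
$$\cot\phi=\frac{[a-\lambda]_+}{\sqrt b},\qquad \sin\theta=\lambda\sin\phi,$$
$$\ell_\lambda(t)=\frac{\sin^2\theta+t}{\sin^2\phi}=\lambda^2+t\Big(1+\frac{[a-\lambda]_+^2}{b}\Big).\tag{6}$$
Then $\phi-\theta=\psi$ if $\lambda\le a$. Otherwise, $\phi=\pi/2$ and $\phi-\theta<\psi$.

Think of an auxiliary codeword at angle $\phi$ from the covertext and at angle $\theta$ from the stegotext. Its Gaussian mutual informations with the covertext, the stegotext and the forgery are
$$I_X=-\log\sin\phi,\qquad I_Y=-\log\sin\theta,\qquad I_Z=-\tfrac12\log(1-\cos^2\theta\cos^2\omega).$$
Put
$$R(\lambda)=I_Z-I_X=\frac12\log\frac{1+\tau}{\ell_\lambda(\tau)},\qquad \rho(\lambda)=I_Y-I_Z=\log\frac1\lambda-R(\lambda).\tag{7}$$
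By (6), both functions decrease strictly on $[\lambda_*,1]$ and vanish at $1$. Also, $\rho(a)=\rho_1$, $\rho(\lambda_*)=\rho_2$ and $R(\lambda_*)=\frac12\log(1+b/\tau)$. Substituting
$$e^{-2\rho(\lambda)}=\frac{(1+\tau)\sin^2\theta}{\sin^2\theta+\tau}$$
into (4) gives $F(\rho(\lambda);a,\tau)=R(\lambda)$. In particular, $F$ is strictly increasing on $[0,\rho_2]$. The spare key rate $I_Y-I_Z$ is the advantage that the attacker, who sees the clean stegotext, holds over the decoder.

The same function bounds the performance of codes that need not be covert.

**Theorem 3.**

*(a) If $\rho\ge0$ and $R\le F(\rho;a,\tau)$, with $a,\tau$ given by (2) for some $A\in\mathcal A$, then $(R,R_K,\Delta)$ is achievable.*

*(b) If $D_2>D_1$, then every achievable triple satisfies*
$$R\le F\Big(\rho;\ 1-\frac{D_1}Q,\ \frac{D_2-D_1}Q\Big).$$

As $Q\to\infty$, the upper bound is (5) with $\xi=2D_1/(D_2-D_1)$. Hence, for a strong covertext and a strong attacker, the whole curve is determined up to a factor close to two in the distortion ratio. When $D_1>D_2$, part (a) is not tight for small $\rho$, by Theorem 1.

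We now come to the main result. Let $a^*$ be the value of $a$ at $A^*$.

**Theorem 4.** *The triple $(C_\infty,R_K,\Delta)$ is achievable if and only if*
$$R_K\ \ge\ \Delta+C_\infty+\log\frac1{a^*}.$$

By (2), $\sqrt{1-D_1/Q}\le a^*<1$, so the last term is positive and vanishes as $Q\to\infty$. In this limit, embedding at capacity takes exactly one key bit per watermark bit for robustness. Full equivocation takes exactly one more.

Theorems 1(a), 2 and 4 involve the key only through $R_K-\Delta$. In each of these cases, then, a separation principle holds: it is optimal to encrypt with one key and to embed with another, independent one. This differs from the memoryless-attack scheme of [1], where a single key both encrypts the watermark and selects the embedding codebook.

## 5 Proof of the Converse Parts

Throughout this section, $T=(M,K)$, and we pass to subsequences freely.

### 5.1 Reduction to a single stegotext power

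Given a power $A$, call a sequence of random vectors $Z$ *legal* if $T\to Y\to Z$ is a Markov chain and $\Pr\{\angle(Y,Z)\le\omega'\}\to1$ for some fixed $\omega'<\omega$.

**Lemma 1.** *Consider codes that achieve $(R,R_K,\Delta)$. There exist $A\in[A_-,A_+]$ with $A>D_2$, and events $\mathcal E$ of probability at least $1/n$, with the following properties. After conditioning on $\mathcal E$, and dividing $X$ by $\sqrt Q$ and $Y$ by $\sqrt A$:*

*(i) $|X|^2/n\to1$, $|Y|^2/n\to1$ and $X\cdot Y/n\ge a-o(1)$, uniformly over the realizations.*

*(ii) $N(X|T)\to1$.*

*(iii) $I(T;Y)\le n(R+\rho)+o(n)$.*

*(iv) $I(T;Z)\ge nR-o(n)$ for every legal $Z$.*

*(v) If the codes are covert, then $A=Q$ and $N(Y)\to1$.*

*Proof.* Let $\mathcal G$ be the event $\big||X|^2/n-Q\big|\le n^{-1/4}$. For covert codes, intersect it with the event that $Y$ lies in the part of a Hahn decomposition on which $P_Y\le2P_X$. In either case $\Pr\{\mathcal G\}\to1$.

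Split $\mathcal G$ into $O(\sqrt n)$ cells $\mathcal E_j$, according to the interval of length $n^{-1/2}$ that contains $|Y|^2/n$. Let $e_j$ be the supremum over attacks of the error probability given $\mathcal E_j$. The attacker may use a different attack on each interval, so $\sum_j\Pr\{\mathcal E_j\}e_j\le P_e$. Hence the cells with $\Pr\{\mathcal E_j\}\ge1/n$ and $e_j\le\sqrt{P_e}$ have total probability tending to one.

The cell is determined by $Y$ and the indicator of $\mathcal G$. Therefore one of these cells, $\mathcal E$, satisfies $H(M|Y,\mathcal E)\ge n\Delta-o(n)$. Let $A$ be a limit point of the corresponding intervals, and condition on $\mathcal E$ from now on.

Part (i) follows from the embedding constraint. Part (iii) follows from
$$I(T;Y)\le\log(|\mathcal M||\mathcal K|)-H(M|Y).$$
The conditional law of $(M,K,X)$ has divergence at most $\log n$ from the original product law. This gives (ii), and also $H(M|K)\ge nR-o(n)$. For covert codes, the conditional law of the unscaled $Y$ is at most $2nP_X$. This forces $A=Q$ and gives (v).

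For (iv), read $\omega$ as $\pi/2$ if $A\le D_2$. Given a legal $Z$, consider the forgery $\sqrt{nA}\,\cos\omega'\cdot Z/|Z|$. With probability tending to one, its squared distance from the unscaled stegotext is at most
$$nA\sin^2\omega'+o(n)<nD_2 .$$
The attacker outputs this forgery when it is admissible, and the stegotext otherwise. So $M$ can be recovered from $(Z,K)$ with vanishing error probability. Fano's inequality gives $I(T;Z)\ge I(M;Z|K)\ge nR-o(n)$.

Finally, $\tan^2\angle(Y,Y_t)\to t$ in probability. If $A\le D_2$, then $Y_t$ would be legal for every $t$. We would get $R\le\frac12\log(1+1/t)$ for every $t$, contradicting $R>0$. ∎

Note that $Y_t$ is legal for every $t<\tau$. Taking $Z=Y$ in (iv) and comparing with (iii) shows that $\rho\ge0$.

### 5.2 The entropy power profile: Theorems 2 and 3(b)

Let $Z=Y'+B_t$, where $Y'$ is a function of $Y$ with finite second moment. We have
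$$h(Z|T)=h(X|T)+h(Z|X,T)-h(X|Z,T).$$
Here $h(Z|X,T)\ge h(B_t)$, and $h(X|Z,T)$ is at most the entropy of a Gaussian vector with variance $\mathrm{mmse}(X|Z,T)$ per component. By (ii),
$$N(Z|T)\ \ge\ \frac{(1-o(1))\,t}{\mathrm{mmse}(X|Z,T)}.\tag{8}$$
Bounds of this kind are familiar from state amplification [17].

The functions $N(Y_t|T)$ are concave in $t$ and lie between $t$ and $1+t+o(1)$. Along a subsequence, they converge on $(0,\infty)$ to a concave function $\nu(t)\le1+t$. The estimator $aY_t/(1+t)$ of $X$ has mean squared error at most $(t+b)/(1+t)+o(1)$. Thus (8) gives
$$\nu(t)\ \ge\ L(t):=\frac{t(1+t)}{t+b},\qquad t>0.\tag{9}$$
Applying (iv) to $Y_t$ and letting $t\uparrow\tau$, we obtain
$$e^{2R}\ \le\ \frac{1+\tau}{\nu(\tau)}\ \le\ 1+\frac b\tau.\tag{10}$$
In particular $b>0$, so $A\in\mathcal A$. So far we have only recovered the converse of [2]. The key rate enters through the behavior of $\nu$ near zero.

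**Lemma 2.** *If $\liminf_n N(Y_t)\ge1$ for all small $t>0$, then $R\le F(\rho;a,\tau)$.*

*Proof.* Let $\lambda_0^2=\lim_{t\downarrow0}\nu(t)\le1$. Since $I(T;Y_t)\le I(T;Y)$, the hypothesis and (iii) give $R+\rho\ge\log(1/\lambda_0)$. Put $\lambda=\max\{\lambda_0,\lambda_*\}$. We claim that
$$\nu(\tau)\ge\ell_\lambda(\tau).\tag{11}$$
Differentiation shows that for $\lambda<a$, the line $\ell_\lambda$ is tangent to $L$ at $t_\lambda=b\lambda/(a-\lambda)$. Moreover, $t_{\lambda_*}=\tau$. There are three cases.

- If $\lambda=\lambda_*$, then (11) is (9) at $t=\tau$.
- If $\lambda_*<\lambda<a$, then $\nu\ge\ell_\lambda$ both at $0^+$ and at $t_\lambda>\tau$. Concavity gives (11).
- If $\lambda\ge a$, then $\ell_\lambda(t)=\lambda_0^2+t$. The function $\nu(t)-t$ is concave and nonnegative on $(0,\infty)$, hence nondecreasing. This again gives (11).

By (10) and (11), $R\le R(\lambda)$. Hence $\rho\ge\log(1/\lambda)-R\ge\rho(\lambda)$, and so
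$$R\le F(\rho(\lambda);a,\tau)\le F(\rho;a,\tau).\qquad∎$$

For covert codes, $N(Y_t)\ge N(Y)\to1$ and $A=Q$. This proves the converse part of Theorem 2.

For Theorem 3(b), return to the original law, without conditioning. Let the attacker draw $X'$ from the posterior law of $X$ given $Y$. Then $X'$ has the law of $X$, and $|X'-Y|^2\le nD_1$. Furthermore,
$$\langle X,X'\rangle=\|E[X|Y]\|^2\ge Q-D_1,\qquad I(T;X')\le I(T;Y)\le n(R+\rho)+o(n).$$
For $t<(D_2-D_1)/Q$, the forgery $X'+\sqrt Q\,B_t$ is admissible with probability tending to one. By Fano's inequality, it carries at least $nR-o(n)$ nats about $T$.

The derivation of (9), (10) and Lemma 2 used (i) only in expectation, and (iv) only for $Z=Y_t$ with $t<\tau$. It therefore applies to the pair $(X,X')/\sqrt Q$, with $a=1-D_1/Q$ and $\tau=(D_2-D_1)/Q$. The hypothesis of Lemma 2 holds because $X'$ is Gaussian. This proves Theorem 3(b).

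### 5.3 Rigidity of optimal codes: Theorem 4

Let $R=C_\infty$. Then (10) forces $A=A^*$ and $\nu(\tau)=L(\tau)$. We will prove that
$$N(Y_t)\to1+t,\qquad 0<t<\tau.\tag{12}$$
Lemma 2 then gives $C_\infty\le F(\rho;a,\tau)$. Since $F$ is strictly increasing on $[0,\rho_2]$, this means $\rho\ge\rho_2=C_\infty+\log(1/a^*)$, which is the desired converse.

Take $\theta,\phi$ and $\ell$ from (6) with $\lambda=\lambda_*$, and write $s=\sin\theta$. The concave function $\nu$ lies above the smooth function $L$ and touches it at $\tau$. Hence $\nu$ is differentiable at $\tau$, its tangent there is $\ell$, and
$$\nu(t)\le\ell(t)\quad\text{for all }t>0.\tag{13}$$
When concave functions converge, their derivatives converge wherever the limit is differentiable. So (1) gives
$$\|S_\tau\|^2\to\frac{\ell'(\tau)}{\ell(\tau)}=\frac1{s^2+\tau}.\tag{14}$$

*The decoder can recover a dirty-paper codeword.* By (8) and $\nu(\tau)=L(\tau)$,
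$$\mathrm{mmse}(X|Y_\tau,T)\ge\frac{\tau+b}{1+\tau}-o(1).$$
The linear estimator used in (9) is therefore asymptotically optimal, and the bound on its error is asymptotically exact. It follows that
$$\langle X,Y\rangle\to a,\qquad E[X|Y_\tau,T]\approx\frac{aY_\tau}{1+\tau}.\tag{15}$$
Define linear combinations $V,W$ of $X$ and $Y$ by
$$X=V\cos\phi+W\sin\phi,\qquad Y=V\cos\theta+W\sin\theta .$$
Since $\phi-\theta=\psi$, we have $\|V\|\to1$, $\|W\|\to1$ and $\langle V,W\rangle\to0$. Put
$$\tilde S_t=\frac{Y_t-V\cos\theta}{s^2+t}=\frac{sW+B_t}{s^2+t},\qquad\text{so that}\qquad \|\tilde S_t\|^2\to\frac1{s^2+t}.$$

By (1), (14) and (15), the inner products of $S_\tau$ with $B_\tau$, $Y$ and $X$ tend to
$$\frac{\tau}{s^2+\tau},\qquad\frac{s^2}{s^2+\tau},\qquad\frac a{1+\tau}.$$
The inner products of $\tilde S_\tau$ with these vectors have the same limits. For the last one, note that
$$\frac{s\sin\phi}{s^2+\tau}=\frac{\lambda_*}{L(\tau)}=\frac a{1+\tau}.$$
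Now $\tilde S_\tau$ is itself a fixed linear combination of $B_\tau$, $Y$ and $X$. Therefore $\langle S_\tau-\tilde S_\tau,\tilde S_\tau\rangle\to0$. The two norms have the same limit, so $S_\tau\approx\tilde S_\tau$.

As $S_\tau$ is a function of $(Y_\tau,T)$, this implies $\mathrm{mmse}(V|Y_\tau,T)\to0$. For $t\le\tau$, the vector $Y_\tau$ is a degraded version of $Y_t$, and so
$$\mathrm{mmse}(V|Y_t,T)\to0,\qquad 0<t\le\tau.\tag{16}$$

*The stegotext is Gaussian around this codeword.* Fix $t<\tau$. By (16), the vector $V\cos\phi+s\tilde S_t\sin\phi$ is within $o(1)$ in norm of a function of $(Y_t,T)$. Its difference from $X$ is
$$\frac{(tW-sB_t)\sin\phi}{s^2+t},$$
whose squared norm tends to $t/\ell(t)$. So (8) gives $\nu(t)\ge\ell(t)$.

Together with (13), this shows that $\nu=\ell$ on $(0,\tau)$. As in (14), we get $\|S_t\|^2\to1/(s^2+t)$. By (16) and the definition of $S_t$,
$$\langle S_t,\tilde S_t\rangle=\frac1t\langle B_t,\tilde S_t\rangle+o(1)\to\frac1{s^2+t}.$$
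We conclude that
$$S_t\approx\tilde S_t,\qquad 0<t<\tau.\tag{17}$$

*The attacker cannot beat the linear estimate of the covertext.* Up to here only Gaussian noise has been used, and against such noise no key is needed. We now use an estimation attack, a nonlinear relative of the one in [18].

Let $G=E[X|Y]-aY$, and suppose that $\|G\|^2\to\gamma>0$ along a subsequence. By (i), $|G|^2/n\le4+o(1)$ and $G\cdot Y/n\ge-o(1)$ uniformly. By (15), $\langle G,Y\rangle\to0$. Hence $G\cdot Y/n\to0$ in probability. It follows that for small $\eta>0$, the vector
$$Z=Y+\eta G+B_{t'},\qquad t'=\tau-5\eta^2,$$
is legal.

We have $\|Z\|^2\to1+\eta^2\gamma+t'$ and $\langle X,Z\rangle\to a+\eta\gamma$. Apply (iv), the bound $N(Z)\le\|Z\|^2$, and (8) with the best linear estimator of $X$ from $Z$. This gives
$$e^{2R}\le\frac{1+\eta^2\gamma+t'-(a+\eta\gamma)^2}{t'}=1+\frac{b-2a\gamma\eta}{\tau}+O(\eta^2).$$
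For small $\eta$, this contradicts $e^{2R}=1+b/\tau$. Therefore $E[X|Y]\approx aY$. Since
$$V=Y\cos\theta-\frac{s}{\sqrt b}(X-aY),$$
we obtain
$$E[V|Y]\approx Y\cos\theta .\tag{18}$$

*The stegotext looks Gaussian without the key.* Let $\bar S_t=E[S_t|Y_t]=E[B_t|Y_t]/t$. Then $E[Y|Y_t]=Y_t-t\bar S_t$. Take conditional expectations given $Y_t$ in (17), and use (18) and the Markov chain $V\to Y\to Y_t$. The result is
$$(s^2+t)\bar S_t\approx Y_t-(1-s^2)(Y_t-t\bar S_t).$$
Since $s>0$, this simplifies to $\bar S_t\approx Y_t/(1+t)$. Hence $\|\bar S_t\|^2\to1/(1+t)$, and Stam's inequality gives $N(Y_t)\ge1+t-o(1)$. The reverse inequality follows from $\|Y_t\|^2\to1+t$. This proves (12), and with it the converse part of Theorem 4. ∎

### 5.4 Fictitious keys: Theorem 1

We first record what an attacker could do if he knew $T$. The proof is in the Appendix.

**Lemma 3.** *In the setting of Lemma 1, for every $\epsilon>0$ there is $\omega'<\omega$ with the following property. For large $n$, some kernel from $(T,Y)$ to $Z$ satisfies $\angle(Y,Z)\le\omega'$ and $I(T;Z)\le n(C_0+\epsilon)$.*

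To remove the knowledge of $T$, we use conditionally independent copies, in the spirit of the conditioning argument of [19]. Fix an integer $r\ge1$. Given $Y$, draw $T_1,\dots,T_r$ independently from the posterior law of $T$. Write $U=(T_2,\dots,T_r)$.

By (iii) and (iv), every legal $Z$ satisfies $I(T;Y|Z)\le n\rho+o(n)$. If $Z$ is conditionally independent of $T_{\mathcal J}=(T_j)_{j\in\mathcal J}$ given $Y$, it follows that
$$I(T_{\mathcal J};Y|Z)\le\sum_{j\in\mathcal J}\big[H(T_j|Z)-H(T_j|Y)\big]\le|\mathcal J|\,n\rho+o(n).\tag{19}$$

First take $Z=Y_t$ with $t$ slightly below $\tau$. Since $1+1/\tau=A/D_2$, we have $I(Y;Y_t)\le n(\kappa+\epsilon)$ for large $n$. Thus (19) gives
$$I(T_1,\dots,T_r;Y)\le n(\kappa+\epsilon+r\rho)+o(n).$$
The chain-rule terms of the left side are $H(T_j|T_1,\dots,T_{j-1})-H(T|Y)$. They are nonincreasing in $j$, by exchangeability. Therefore
$$I(T_1;Y|U)\le n\Big(\frac{\kappa+\epsilon}r+\rho\Big)+o(n).\tag{20}$$

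Next, generate $Z$ from $(T_1,Y)$ by Lemma 3. The attacker can draw $T_1$ himself, so the resulting kernel from $Y$ to $Z$ is legal. Moreover, $U\to Y\to(T_1,Z)$ is a Markov chain, so (19) applies to $U$. We get
$$\begin{aligned}nR-o(n)&\le I(T_1;Y)=I(T_1;U)+I(T_1;Y|U)\\&\le I(T_1;Z)+I(T_1;U|Z)+I(T_1;Y|U)\\&\le I(T_1;Z)+I(Y;U|Z)+I(T_1;Y|U).\end{aligned}$$
The first line uses (iv) with the forgery $Y$, and the last uses the Markov chain.

Bound the three terms by Lemma 3, (19) and (20), and let $\epsilon\to0$. This yields
$$R\le C_0+r\rho+\kappa/r .$$
Take $r=\lceil\sqrt{\kappa/\rho}\,\rceil$ if $\rho>0$, and let $r\to\infty$ if $\rho=0$. This proves Theorem 1(b) and the converse part of Theorem 1(a). ∎

This argument is not special to Gaussian sources. Suppose that all signals share a finite alphabet $\mathcal Y$ and a symmetric distortion measure, and that $D_2\ge D_1$. The attacker can draw $(T_1,X_1)$ from the posterior law and output $Z=X_1$, so that $I(T_1;Z)=0$. The same chain then gives $R\le2\sqrt{\rho\log|\mathcal Y|}+\rho$, for any covertext source.

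## 6 Proof of the Direct Parts

It suffices to treat $\Delta=0$. For general $\Delta$, encrypt a part $M'$ of the watermark, of rate $\Delta$, by a one-time pad with an additional independent key. The encrypted watermark is still uniform, so $P_e$ does not increase and the law of $Y$ is unchanged. Since $M'$ is independent of $Y$, requirement 3 holds.

### 6.1 Theorems 2, 3(a) and 4

Fix $A\in\mathcal A$ and angles $0<\theta<\phi\le\pi/2$ with $\phi-\theta<\psi$. We show that $(R,\rho,0)$ is achievable whenever some $R_1$ satisfies
$$R_1>I_X,\qquad R+R_1<I_Z,\qquad R+R_1+\rho>I_Y.\tag{21}$$
We also show that the law of the stegotext approaches $\mathcal N(0,AI)$ in total variation.

This suffices. Indeed, by slightly decreasing $\phi$ in (6), and choosing $R_1$ just below $I_Z-R$, we cover all pairs with $R<R(\lambda)$ and $\rho>\rho(\lambda)$. Taking limits gives Theorem 3(a). The choices $A=Q$ and $A=A^*$ give the direct parts of Theorems 2 and 4.

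The last condition in (21) says that the codebooks of all the keys together are too large for the attacker to decode. It plays the role of the "sufficiently myopic" condition in [10], [11]. Note that (21) implies $\rho>0$.

*Code generation.* Draw independent $\mathcal N(0,I)$ vectors $v_i$, indexed by $i=(k,m,j)$. Here $k$, $m$ and $j$ take $\lceil e^{n\rho}\rceil$, $\lceil e^{nR}\rceil$ and $\lceil e^{nR_1}\rceil$ values, respectively. Let $\Lambda$ be the total number of indices.

Define the *ideal law* by taking $i$ uniform, $W\sim\mathcal N(0,I)$ independent of it, and
$$X=\sqrt Q\,(v_i\cos\phi+W\sin\phi),\qquad Y=\sqrt A\,(v_i\cos\theta+W\sin\theta).\tag{22}$$

*Encoding.* We use the likelihood encoder [20]. Given $(m,k,x)$, draw $j$ from its conditional distribution under the ideal law. Solve the first equation of (22) for $W$, and compute $Y$ from the second. If $|Y-x|^2>nD_1$, output $x$ instead.

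*Decoding.* Fix a small $\delta>0$, and a set $\mathcal U$ of $e^{O(n)}$ unit vectors that comes within angle $\delta$ of every direction. Quantize the direction of the forgery to a nearest $u\in\mathcal U$. Say that $v$ *passes* if $v\cdot u\ge\beta|v|$, where $\beta=\cos\theta\,(\cos\omega-2\delta)$. If exactly one codeword of the key $k$ passes, output its watermark. Otherwise, declare an error.

*Reduction to the ideal law.* We use the soft-covering lemma [21]. It states that if a uniformly chosen word of an i.i.d. random codebook is sent through a memoryless channel, and the rate exceeds the mutual information, then the output law approaches the i.i.d. output law in expected total variation.

Since $R_1>I_X$, the ideal law of $(M,K,X)$ approaches the true one. Under the ideal law, averaged over the codebook,
$$|X-Y|^2/n\to Q+A-2\sqrt{QA}\cos(\phi-\theta)<D_1$$
in probability. So the true and ideal laws of $(i,X,Y)$ are close in expected total variation, and it is enough to bound $P_e$ under the ideal law. Since $R+R_1+\rho>I_Y$, the lemma also shows that the law of $Y$ approaches $\mathcal N(0,AI)$.

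*Error probability.* Divide $Y$ by $\sqrt A$. Let $f(y|v)$ be its ideal density given the codeword $v$, and let $f(y)$ be the standard Gaussian density. Let $e_i(u)$ indicate that $v_i$ fails to pass, or that another codeword of the same key passes. Let $\mathcal U(y)\subseteq\mathcal U$ be the set of quantized directions of the admissible forgeries. For every codebook,
$$P_e\le\int\max_{u\in\mathcal U(y)}\frac1\Lambda\sum_if(y|v_i)\,e_i(u)\,dy.\tag{23}$$
The maximum is inside the integral, so (23) covers all attacks, including those that depend on the codebook.

Choose $\epsilon>0$ with $I_Y+\epsilon<R+R_1+\rho$. Let $w_i=f(y|v_i)/f(y)$ when this ratio is at most $e^{n(I_Y+\epsilon)}$, and $w_i=0$ otherwise. In (23), replace $f(y|v_i)$ by $w_if(y)$, and restrict the integral to $\big||y|^2/n-1\big|\le n^{-1/4}$. By the law of large numbers, these changes alter the expectation of (23) by $o(1)$.

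Fix such a $y$, and put
$$\Sigma_k(u)=\frac1\Lambda\sum_{m,j}w_{kmj}\,e_{kmj}(u),\qquad \bar\Sigma_k=\frac1\Lambda\sum_{m,j}w_{kmj}.$$
These variables are independent for different keys, and $0\le\Sigma_k(u)\le\bar\Sigma_k$. Symmetrization, followed by the sub-Gaussian maximal inequality for Rademacher sums [22], gives
$$E\max_{u\in\mathcal U(y)}\sum_k\Sigma_k(u)\le\max_{u\in\mathcal U(y)}\sum_kE\Sigma_k(u)+2\Big(2\log|\mathcal U|\sum_kE\bar\Sigma_k^2\Big)^{1/2}.\tag{24}$$
The $w_i$ are independent, with $Ew_i\le1$ and $Ew_i^2\le e^{n(I_Y+\epsilon)}$. Hence
$$\sum_kE\bar\Sigma_k^2\le\frac1{|\mathcal K|}+\frac{e^{n(I_Y+\epsilon)}}\Lambda .$$
This is exponentially small, while $\log|\mathcal U|=O(n)$. So the last term of (24) vanishes.

For the first term, weighting $v_i$ by $f(y|v_i)/f(y)$ turns its law into that of $\tilde V\sim\mathcal N(y\cos\theta,I\sin^2\theta)$. The other codewords keep their law. Thus
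$$\sum_kE\Sigma_k(u)\le\Pr\{\tilde V\cdot u<\beta|\tilde V|\}+\frac{\Lambda}{|\mathcal K|}\,\mathrm{cap}(\arccos\beta).$$
Every $u\in\mathcal U(y)$ satisfies $u\cdot y/\sqrt n\ge\cos\omega-\delta-o(1)$. Also, $\tilde V\cdot u$ has variance at most one, and $|\tilde V|^2/n\to1$ in probability. So the first summand vanishes, uniformly in $y$ and $u$. The second vanishes for small $\delta$, because $R+R_1<I_Z$.

The expected sum of $P_e$ and the total variation distance from $\mathcal N(0,AI)$ therefore tends to zero. Hence some sequence of codebooks makes both vanish. ∎

### 6.2 Theorem 1(a)

We combine quantization [7] with list decoding and authentication [9]. Let $0<R<C_0$ and $A=Q+D_1$. Then $\sin^2\psi=D_1/A$ and $\sin^2\omega=D_2/A$. So there exist $R_1$ and $\delta>0$ with
$$R_1>-\log\sin(\psi-\delta),\qquad R+R_1<-\log\sin(\omega+\delta).\tag{25}$$

Choose a prime $p\in[n^3,2n^3]$, and represent the watermarks as vectors $m\in\mathbb F_p^n$. The key is $(k_1,k_2)\in\mathbb F_p^2$, which has length $O(\log n)$. The tag of $m$ is $c=k_2+\sum_{l=1}^nm_lk_1^l$. For every pair $(m,c)$, draw $\lceil e^{nR_1}\rceil$ codewords independently and uniformly on the sphere of radius $\sqrt{nA}$.

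The encoder outputs the first codeword of $(m,c)$ within distance $\sqrt{nD_1}$ of $X$, or $X$ itself if there is none. By the first inequality in (25), it finds one with probability tending to one. The decoder lists all codewords within distance $\sqrt{nD_2}$ of the forgery. It outputs the watermark of a listed codeword whose tag is valid.

Every list lies in a cap of radius $\omega+\delta$ centered at a point of a $\delta$-net of size $e^{O(n)}$. By the second inequality in (25), the expected number of codewords in such a cap is at most $e^{-\alpha n}$, for some $\alpha>0$. The probability that one of these caps contains $n$ codewords is thus at most $e^{O(n)-\alpha n^2}$. Fix a codebook for which all lists are shorter than $n$ and the probability of encoding failure vanishes.

The triple $(m,c,X)$ is independent of $k_1$, and it remains so when the list produced by any attack is adjoined. A listed pair $(m',c')$ with $m'\ne m$ is valid only if
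$$\sum_{l=1}^n(m_l'-m_l)k_1^l=c'-c .$$
This equation has at most $n$ solutions $k_1$. Hence a wrong watermark is accepted with probability at most $n^2/p\le1/n$. Letting $R\uparrow C_0$ completes the proof. ∎

## Appendix

*Proof of Lemma 3.* For a finite set $\mathcal B$ of unit vectors, let $\mathcal B^\alpha$ be the set of unit vectors within angle $\alpha$ of $\mathcal B$. For $0<\alpha\le\alpha'$, we have the Bishop–Gromov type inequality
$$\sigma(\mathcal B^{\alpha'})\le\frac{\mathrm{cap}(\alpha')}{\mathrm{cap}(\alpha)}\,\sigma(\mathcal B^\alpha).\tag{A.1}$$
To see this, partition the sphere into the Voronoi cells of $\mathcal B$. Each geodesic ray from the center of a cell meets the cell in an initial segment, say of length $d$. In polar coordinates, this ray contributes to $\sigma(\mathcal B^{\alpha'})$ and $\sigma(\mathcal B^{\alpha})$ in the ratio
$$\frac{\mathrm{cap}(\min\{d,\alpha'\})}{\mathrm{cap}(\min\{d,\alpha\})}\le\frac{\mathrm{cap}(\alpha')}{\mathrm{cap}(\alpha)}.$$
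Integrating over the rays and summing over the cells gives (A.1).

Fix a small $\delta>0$, and quantize the direction of $Y$ to a finite-valued $\tilde Y$ with angular error at most $\delta$. Put
$$\alpha'=\psi+2\delta,\qquad \alpha=\min\{\alpha',\omega-2\delta\},\qquad \Gamma=\mathrm{cap}(\alpha')/\mathrm{cap}(\alpha).$$
By Lemma 1(i), $\angle(X,\tilde Y)\le\alpha'$ for large $n$.

Before conditioning on $\mathcal E$, the direction of $X$ is uniform and independent of $T$. After conditioning, its law given $T$ is therefore at most $\zeta_T\sigma$, where $\zeta_T=1/\Pr\{\mathcal E|T\}$ is computed under the original law. For every set $\mathcal B$ of values of $\tilde Y$, (A.1) gives
$$\Pr\{\tilde Y\in\mathcal B\,|\,T,\mathcal E\}\le\zeta_T\,\sigma(\mathcal B^{\alpha'})\le\zeta_T\Gamma\,\sigma(\mathcal B^\alpha).$$

This is Hall's condition for distributing the mass of each value of $\tilde Y$ over its cap of radius $\alpha$, without exceeding the measure $\zeta_T\Gamma\sigma$. Apply the max-flow min-cut theorem to the finitely many atoms generated by these caps. It yields a kernel from $(T,\tilde Y)$ to $Z$ such that $\angle(\tilde Y,Z)\le\alpha$ and the law of $Z$ given $T$ is at most $\zeta_T\Gamma\sigma$.

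Consequently $\angle(Y,Z)\le\omega-\delta$. By Jensen's inequality,
$$I(T;Z)\le\log\Gamma+E[\log\zeta_T|\mathcal E]\le\log\Gamma+\log\frac1{\Pr\{\mathcal E\}}\le\log\Gamma+\log n .$$
As $n\to\infty$ and then $\delta\to0$, the quantity $\frac1n\log\Gamma$ tends to $\log^+(\sin\psi/\sin\omega)$. Finally, (2) gives
$$A\sin^2\omega=D_2,\qquad A\sin^2\psi=D_1-(\sqrt Q-a\sqrt A)^2\le D_1 .$$
So this limit is at most $C_0$. ∎
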